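\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Div}{div}
\newcommand{\cd}{\,\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\En}{\mathcal E}
\newcommand{\Di}{\mathcal D}

\title[Cross-diffusion with competitive exclusion]{Fitness-driven cross-diffusion with competitive exclusion: exponential convergence in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study systems of degenerate Fokker--Planck equations with reaction which are Hellinger--Kantorovich gradient flows of a free energy. The energy density is uniformly convex, but there is no geodesic convexity. The dimension, the number of species and the strength of their coupling are arbitrary. Coexistence is not assumed, so each species may be excluded from a part of the habitat and the equilibria have free boundaries. For a generic environment we prove that there are finitely many equilibria, and that the entropy production of an arbitrary state controls both its squared distance to the nearest equilibrium and the difference of their entropies. It follows that every dissipative weak solution converges exponentially fast to an equilibrium. The ideal free distribution is the only stable equilibrium, and it attracts all data whose entropy is below that of the other ones.
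\end{abstract}

\medskip
\textbf{MSC [2020] 26D10, 35B40, 35K65, 35Q92, 49Q22}

\section{Introduction}

\subsection{Setting}

Let $\Omega\subset\R^d$, $d\ge1$, be a smooth bounded domain with outward normal $\nu$, or a flat torus. We consider nonnegative densities $u=(u_1,\dots,u_N)$ solving
\begin{align}
\partial_t u_i&=-\Div(u_i\nabla f_i)+u_if_i && \text{in }\Omega\times(0,\infty),\label{p1}\\
u_i\,\partial_\nu f_i&=0 && \text{on }\partial\Omega\times(0,\infty),\label{p2}\\
u&=u^0 && \text{at } t=0.\label{p3}
\end{align}
The \emph{fitness} $f=f(x,u)$ derives from a free energy density, $f=-E_u$, and $\nabla f_i$ is the gradient of $x\mapsto f_i(x,u(x))$. Throughout, we suppose that for some $0<\lambda\le1\le\Lambda$
\begin{equation}\label{E}
E\in C^\infty(\overline\Omega\times\R^N),\qquad \lambda I\le E_{uu}\le\Lambda I,\qquad |E_{ux}|\le\Lambda(1+|u|).
\end{equation}
The model case is the logistic fitness $f=m(x)-Au$ with a symmetric positive definite matrix $A$ and resources $m_i$ of any sign.

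Given $P\subset\{1,\dots,N\}$, let $u^P(x)\in\R^N$ be the unique solution of
\[
f_j(x,u)=0\quad(j\in P),\qquad u_j=0\quad(j\notin P).
\]
For $j\notin P$, the function $\phi^P_j(x)=f_j(x,u^P(x))$ is the fitness that a rare species $j$ would have in the community $P$. Our only other standing hypothesis says that these functions change sign transversally.

\begin{itemize}
\item[(G)] Let $P\subset\{1,\dots,N\}$ and $x\in\overline\Omega$ be such that $u_j^P(x)>0$ for all $j\in P$. Then the vectors $\nabla\phi_j^P(x)$, taken over those $j\notin P$ for which $\phi^P_j(x)=0$, are linearly independent. If $x\in\partial\Omega$, so are their tangential components.
\end{itemize}

\begin{remark}
Condition (G) is generic: whatever $E$ is, (G) holds for the fitness $f+a$ for almost every constant $a\in\R^N$ (Section~\ref{ss:gen}). It cannot be dropped. For $N=1$ and $f=-u$, the solution $u=1/(1+t)$ converges only algebraically.
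\end{remark}

\begin{remark}
We impose no sign on $\phi_j^P$ and no smallness on the off-diagonal entries of $E_{uu}$. On the other hand, \eqref{E} does not cover singular fitnesses such as $-\log u$.
\end{remark}

Let $u^*(x)$ be the minimiser of $E(x,\cdot)$ over $\R^N_+=[0,\infty)^N$. The function $u^*$ is Lipschitz and is characterised by
\begin{equation}\label{ifd}
u_i^*\ge0,\qquad f_i(x,u^*)\le0,\qquad u_i^*f_i(x,u^*)=0\qquad(i=1,\dots,N).
\end{equation}
It is called the \emph{ideal free distribution}. Its components typically vanish on open sets. For example, if $f_1=m_1-u_1-\beta u_2$ and $f_2=m_2-\beta u_1-u_2$ with $0<\beta<1$, then $u_1^*=0$ exactly where $m_1\le\beta m_2^+$, and this may well happen with positive resources.

\subsection{Entropy and equilibria}

Write $H^1_+=H^1(\Omega;\R^N_+)$ and let $\|\cdot\|$ be the norm of $L^2(\Omega)$. The \emph{entropy} and the \emph{entropy production} are
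\[
\En(u)=\int_\Omega\big(E(x,u)-E(x,u^*)\big)\cd x,\qquad
\Di(u)=\int_\Omega\sum_i u_i\big(f_i^2+|\nabla f_i|^2\big)\cd x .
\]
The first is continuous on $L^2$ and satisfies $\En(u)\ge\frac\lambda2\|u-u^*\|^2$ for nonnegative $u$. The second is defined on $H^1_+$, with values in $[0,\infty]$. Smooth solutions obey $\frac{\mathrm d}{\mathrm dt}\En(u)=-\Di(u)$.

An \emph{equilibrium} is a function $\bar u\in H^1_+$ with $\Di(\bar u)=0$. Equivalently, $\bar u_i\bar f_i=0$ for all $i$, where $\bar f=f(\cdot,\bar u)$. We call the equilibria other than $u^*$ \emph{spurious}. By \eqref{ifd}, at a spurious equilibrium some species is missing from a region where its fitness is positive.

\begin{definition}
Let $u^0\in L^2(\Omega;\R_+^N)$. A \emph{dissipative solution} of \eqref{p1}--\eqref{p3} is a nonnegative function $u\in L^\infty_{\rm loc}([0,\infty);L^2)\cap L^2_{\rm loc}([0,\infty);H^1)$ such that
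\begin{equation}\label{weak}
\int_0^\infty\!\!\int_\Omega u_i\big(\partial_t\varphi+\nabla f_i\cdot\nabla\varphi+f_i\varphi\big)\cd x\cd t=-\int_\Omega u_i^0\varphi(\cdot,0)\cd x
\end{equation}
for all $i$ and all $\varphi\in C^1_c(\overline\Omega\times[0,\infty))$, and
\begin{equation}\label{edi}
\En(u(t))+\int_s^t\Di(u)\cd\tau\le\En(u(s))
\end{equation}
for $s=0$ (with $u(0)=u^0$) and a.e.\ $s>0$, and for a.e.\ $t>s$.
\end{definition}

The main result is a functional inequality with no restriction on the state $u$.

\begin{theorem}[Entropy--entropy production inequality]\label{th:eep}
Assume \eqref{E} and \textup{(G)}. Then there are finitely many equilibria, and they are Lipschitz. There is a constant $C_0$ such that
\begin{equation}\label{main}
|\En(u)-\En(\bar u)|+\|u-\bar u\|^2\le C_0\,\Di(u)\qquad\text{for all }u\in H^1_+,
\end{equation}
where $\bar u$ is an equilibrium nearest to $u$ in $L^2$. In particular, if $U\subset H^1_+$ lies at a positive $L^2$-distance from the spurious equilibria, then
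\begin{equation}\label{eep}
\En(u)\le C_U\,\Di(u)\qquad(u\in U).
\end{equation}
\end{theorem}

Thus the spurious equilibria are the only obstacle to controlling the entropy by its production.

\begin{theorem}[Existence]\label{th:ex}
Assume \eqref{E}, and let the functions $f_i$ be bounded from above on $\overline\Omega\times\R^N_+$. Then every $u^0\in L^2(\Omega;\R^N_+)$ admits a dissipative solution.
\end{theorem}

The upper bound on the fitness holds for every competitive system, that is, whenever $\partial f_i/\partial u_j\le0$ for all $i,j$. It is not used anywhere else.

\begin{theorem}[Convergence to equilibrium]\label{th:conv}
Assume \eqref{E} and \textup{(G)}, and put $\gamma=1/(2C_0)$.
\begin{enumerate}
\item For every dissipative solution $u$ there exist an equilibrium $\bar u$ and a constant $C_u$ such that
\[
0\le\En(u(t))-\En(\bar u)\le C_u\mathrm e^{-2\gamma t},\qquad \|u(t)-\bar u\|^2\le C_u\mathrm e^{-\gamma t}\qquad\text{for a.e.\ }t>0.
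\]
\item If $\En(u^0)$ is smaller than the entropy of every spurious equilibrium, then $\bar u=u^*$ and $\En(u(t))\le\En(u^0)\mathrm e^{-\gamma't}$ for a.e.\ $t>0$, where $\gamma'>0$ depends on the solution only through $\En(u^0)$.
\item Arbitrarily close in $L^\infty$ to each spurious equilibrium there are data from which every dissipative solution converges to an equilibrium of strictly smaller entropy.
\end{enumerate}
\end{theorem}

\begin{remark}
By (1) and (3), every community settles down exponentially fast, and finitely many arbitrarily small invasions bring it to the ideal free distribution. Spurious limits do occur, for instance when a species is absent initially. For data of large entropy we do not determine which equilibrium is selected. We do not address uniqueness either: Theorem~\ref{th:conv} applies to all dissipative solutions.
\end{remark}

Theorem~\ref{th:eep} is proved in Section~\ref{s:ineq}, and the other two theorems in Section~\ref{s:tech}.

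\subsection{Motivation and background}

According to Fretwell and Lucas \cite{FL69}, organisms that are free to move should end up with equal fitness in the places they occupy, and with no better prospects in the places they leave empty. This is \eqref{ifd}. Cosner \cite{Cos05} studied the scalar logistic case of \eqref{p1} as a dynamics which should produce such a state. Cosner and Winkler \cite{CW14} established well-posedness and convergence results for it, allowing the resource to change sign. Kondratyev, Monsaingeon and Vorotnikov \cite{KMV16A,KMV16B} recognised the equation and its multi-species version as gradient flows for the Hellinger--Kantorovich distance, introduced in \cite{KMV16A,CPSV18,LMS18}. Then $\Di$ is the squared norm of the gradient of $\En$.

The starting point of this paper is the work of Kondratyev and Vorotnikov \cite{KV20}. For $N=1$ and a wide class of nonlinear fitnesses, they proved \eqref{eep} on sets of densities with mass bounded below, and deduced exponential convergence without geodesic convexity. They assume that the fitness is positive at low density everywhere. The closest results for systems are those of \cite{KMV16B,KMV17}. There \eqref{eep} and exponential convergence are obtained under structural hypotheses which make all species coexist everywhere and let a missing species invade at every point. The proofs in \cite{KMV17,KV20} use the coarea formula and the isoperimetric inequality, and rely on a fixed gap between the values of the fitness in vacuum and at equilibrium. That gap closes at a free boundary. Hence empty habitats and competitive exclusion, which are the content of the inequalities in \eqref{ifd}, lie outside this theory. For Hellinger--Kantorovich flows of divergences relative to a fixed measure, see also \cite{MZ25}.

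For Wasserstein flows with compactly supported equilibria, the classical route to exponential rates is through convexity of the confinement and the related sharp inequalities \cite{Otto01,CJMTU01,DD02}. This has been extended to weakly coupled systems in \cite{BMZ23}. Cross-diffusion, however, destroys even geodesic semi-convexity, see \cite[Lemma 4]{DJ26}. The usual substitute for convexity is a gradient inequality of \L ojasiewicz--Simon type \cite{Sim83}, and \eqref{main} is such an inequality with the best possible exponent. Simon's method needs an analytic functional and a Fredholm linearisation in a fixed function space, whereas here the metric degenerates on the moving sets $[u_i=0]$. A local \L ojasiewicz inequality in the same geometry, for nonlocal functionals with atomic minimisers, is due to Chizat \cite{Chi22}.

To our knowledge, for $N\ge2$ even the convergence of individual trajectories was unknown in the presence of exclusion zones. For $N=1$ the exponential rate appears to be new when a general resource changes sign.

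Some ingredients of the proof are classical. The pointwise bound \eqref{upper} is a variant of the residual error bounds for complementarity problems \cite{CPS92}. The identity \eqref{gd} is a Gibbs--Duhem relation, and the summation over scales in Lemma~\ref{l:scales} is a dyadic form of Hardy's inequality. The mollification in Section~\ref{ss:ex} follows an idea of \cite{LM01}.

\section{Dissipation inequalities}\label{s:ineq}

\subsection{Setting}

In this section there is no time evolution, and $t$ is a parameter along a line. Constants denoted by $C$ and $c$ do not depend on the functions $u$ and $\bar u$. For $u\in H^1_+$ put
\[
q=\sum_ju_j\big(f_j^2+|\nabla f_j|^2\big),\qquad\text{so that }\Di(u)=\int_\Omega q\cd x.
\]
By \eqref{E}, we have $u\cdot f\le-\lambda|u|^2+C|u|$. Since $(u\cdot f)^2\le\sum_ju_j\sum_ju_jf_j^2$, there is $R\ge1$ such that
\begin{equation}\label{large}
\sum_ju_jf_j^2(x,u)\ge c\,(1+|u|^3)\qquad(u\in\R^N_+,\ |u|\ge R).
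\end{equation}
In particular, the following set is compact:
\[
\Sigma=\{(x,u)\in\overline\Omega\times\R^N_+\colon u_jf_j(x,u)=0\text{ for all }j\}.
\]

A \emph{path} over a segment $\{x+tX\colon 0\le t\le\ell\}\subset\overline\Omega$ is a function $u\in H^1((0,\ell);\R^N_+)$. We write $f(t)=f(x+tX,u(t))$ and define the \emph{cost}
\[
\mu(\ell)=\int_0^\ell\sum_ju_j\big(f_j^2+(f_j')^2\big)\cd t .
\]
Let $u\in H^1_+$ and fix $X$ and $\ell$. For a.e.\ $x$ such that the segment lies in $\Omega$, the restriction of $u$ to it is a path, and
\begin{equation}\label{cost}
\mu(\ell)\le(1+|X|^2)\int_0^\ell q(x+tX)\cd t .
\end{equation}

\subsection{Strategy of the proof of Theorem~\ref{th:eep}}

The production sees the gradient of $f_j$ only where the species $j$ is present, so it gives no bound on $\nabla u$. Nevertheless, a path of small cost cannot oscillate (Lemma~\ref{l:osc}). This yields compactness and takes care of the points where $u$ is far from $\bar u$. Where $u$ is close to $\bar u$, the term $u_if_i^2$ is sufficient unless both $u_i$ and $f_i$ are small.

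The real difficulty therefore lies near the free boundaries, several of which may cross. Condition (G) provides a direction $X$ in which the environment improves for the species $i$ and is neutral for the other species on the verge of extinction. Along a cheap path in this direction, either $f_i$ grows while $u_i=0$, or $u_i$ grows while $f_i$ stays constant. This is true no matter how the competitors appear and disappear (Lemma~\ref{l:mono}). We repeat the observation on dyadic scales to carry the value of $f_i$ to a point where $u_i$ is of order one, and there the reaction term controls it. The paths that are not cheap are paid for by a covering argument.

\subsection{Estimates along lines}

\begin{lemma}\label{l:osc}
For every $M$ there is $C$ with the following property. If a path satisfies $|X|\le M$, $|u(0)|\le M$ and $h:=\ell+(\ell\mu(\ell))^{1/3}\le1/C$, then
\[
\max_{[0,\ell]}|u-u(0)|\le Ch.
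\]
\end{lemma}

\begin{proof}
Let $K\ge2$ be a constant chosen below, and suppose that $K^{N+1}h\le1$. One of the $N+1$ intervals $[K^kh,K^{k+1}h)$, $0\le k\le N$, contains none of the numbers $u_j(0)$. Denote it by $[\theta,K\theta)$, and split the species into
\[
S=\{j\colon u_j(0)\ge K\theta\},\qquad T=\{j\colon u_j(0)<\theta\}.
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{len}
\int_0^\ell\sum_j\sqrt{u_j}\,|f_j'|\cd t\le(N\ell\mu(\ell))^{1/2}\le C\theta^{3/2}.
\end{equation}

We use $(f_S,u_T)$ as coordinates instead of $u$. By \eqref{E}, this change of variables is a diffeomorphism which depends smoothly on $x$. Write $y=(x,f_S)$ and
\[
\widetilde E(y,u_T)=\min_{w\in\R^S}\big(E(x,w,u_T)+f_S\cdot w\big).
\]
Then $f_T=-\widetilde E_{u_T}$. The Hessian of $\widetilde E$ in $u_T$ is a Schur complement of $E_{uu}$, so it lies between $\lambda I$ and $\Lambda I$. Consequently, the function
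\[
\Pi=\widetilde E(y,0)-\widetilde E(y,u_T)-u_T\cdot f_T
\]
satisfies $\frac\lambda2|u_T|^2\le\Pi\le\frac\Lambda2|u_T|^2$. Along the path,
\begin{equation}\label{gd}
\Pi'=-u_T\cdot f_T'+\big(\widetilde E_y(y,0)-\widetilde E_y(y,u_T)\big)\cdot y'.
\end{equation}

Let $[0,b]\subset[0,\ell]$ be the maximal interval on which $|u-u(0)|\le K\theta/2$. There $|u|\le M+1$, so the constants below do not depend on $K$. Moreover, $u_j\ge\theta$ on $[0,b]$ for $j\in S$, and \eqref{len} gives $\int_0^b|y'|\cd t\le C\theta$. Put $\rho=\max_{[0,b]}|u_T|$. Integrating \eqref{gd} and using \eqref{len} again, we find
\[
\rho^2\le C\big(\theta^2+\rho^{1/2}\theta^{3/2}+\rho\theta\big),
\]
whence $\rho\le C\theta$. Thus both $y$ and $u_T$ vary by at most $C\theta$, and $|u-u(0)|\le C_1\theta$ on $[0,b]$ with $C_1\ge1$ independent of $K$. Taking $K=4C_1$ forces $b=\ell$. It remains to note that $\theta\le K^Nh$.
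\end{proof}

Let $u\in H^1_+$ and $z\in\R^d$. Lemma~\ref{l:osc} and \eqref{cost} imply that
\begin{equation}\label{transl}
\min\big(1,|u(x+z)-u(x)|\big)\le C|z|+C\Big(|z|^2\int_0^1q(x+tz)\cd t\Big)^{1/3}
\end{equation}
for a.e.\ $x$ such that $[x,x+z]\subset\Omega$ and $|u(x)|\le R$.

\begin{lemma}\label{l:comp}
If $\Di(u_n)\to0$, then a subsequence of $(u_n)$ converges in $L^2$ to an equilibrium. All equilibria are bounded by $R$ and have a common Lipschitz constant.
\end{lemma}

\begin{proof}
By \eqref{large}, the sequence is bounded in $L^3$, and the measure of $[|u_n|>R]$ tends to zero. Together with \eqref{transl}, this shows that for $\Omega'\Subset\Omega$
\[
\lim_{r\to0}\limsup_{n\to\infty}\sup_{|z|\le r}\|u_n(\cdot+z)-u_n\|_{L^1(\Omega')}=0.
\]
By the Kolmogorov--Riesz theorem and the $L^3$-bound, a subsequence converges to some $\bar u$ in $L^2(\Omega)$ and a.e. The limit satisfies $|\bar u|\le R$, and $\bar u_j\bar f_j=0$ by Fatou's lemma. Passing to the limit in \eqref{transl}, we see that $\bar u$ is Lipschitz with a constant depending only on $E$ and $\Omega$. So $\bar u$ is an equilibrium. The last claim follows by considering constant sequences.
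\end{proof}

\begin{lemma}\label{l:bad}
For every $\theta\in(0,1]$ there are $\delta>0$ and $C$ such that, for any equilibrium $\bar u$ and any $u\in H^1_+$ with $\|u-\bar u\|\le\delta$,
\[
\int_{[|u-\bar u|>\theta]}(1+|u|^2)\cd x\le C\,\Di(u).
\]
\end{lemma}

\begin{proof}
In view of \eqref{large}, we only need to estimate the measure of the set $G'$ where $|u-\bar u|>\theta$ and $|u|\le R$. Cover $\overline\Omega$ by finitely many open sets $O$, each with a ball $B$ of short vectors such that $[x,x+z]\subset\Omega$ for $x\in O\cap\Omega$ and $z\in B$. Let $x\in G'\cap O$. For small $\delta$, Chebyshev's inequality gives $|u-\bar u|(x+z)\le\theta/2$ for at least a half of all $z\in B$. If the vectors in $B$ are short enough in terms of $\theta$, then $|u(x+z)-u(x)|\ge\theta/4$ for these $z$, and \eqref{transl} yields $\int_0^1q(x+tz)\cd t\ge c$. Hence
\[
1\le C\int_B\int_0^1q(x+tz)\cd t\cd z\qquad\text{for a.e.\ }x\in G'\cap O.
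\]
Now integrate in $x$ and sum over $O$.
\end{proof}

We turn to the free boundaries. Fix $(x_0,u_0)\in\Sigma$ and divide the species into three groups:
\[
P=\{j\colon u_{0,j}>0\},\qquad Z=\{j\colon u_{0,j}=f_j(x_0,u_0)=0\},\qquad I=\{j\colon f_j(x_0,u_0)\ne0\}.
\]
Then $u_0=u^P(x_0)$. Fix $i\in Z$. By (G), there is $X\in\R^d$ such that $X\cdot\nabla\phi^P_j(x_0)=\delta_{ij}$ for $j\in Z$, and such that $X\cdot\nu(x_0)<0$ if $x_0\in\partial\Omega$. Put
\[
A=E_{uu}(x_0,u_0),\qquad b=f_x(x_0,u_0)X,\qquad w^0=(X\cdot\nabla)u^P(x_0).
\]
The vector $w^0$ is supported in $P$, and
\begin{equation}\label{dir}
(b-Aw^0)_j=\delta_{ij}\qquad(j\in P\cup Z).
\end{equation}
In the next two lemmas all paths have the direction $X$, and we abbreviate $v=u_i$, $g=f_i$.

\begin{lemma}\label{l:mono}
For every $\varepsilon>0$ there is $\eta>0$ with the following property. If a path satisfies
\[
|x-x_0|+|u(0)-u_0|\le\eta,\qquad\ell\le\eta,\qquad\mu(\ell)\le\eta\ell^2,
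\]
then for $0\le s\le t\le\ell$ we have
\begin{gather}
v(t)-v(s)\ge-\varepsilon\ell,\qquad g(t)-g(s)\ge-\varepsilon\ell,\label{mono1}\\
(v+g)(t)-(v+g)(s)\ge\Lambda^{-1}(t-s)-\varepsilon\ell.\label{mono2}
\end{gather}
\end{lemma}

\begin{proof}
Suppose that the conclusion fails for paths $u^n$ of lengths $\ell_n$ which satisfy the hypotheses with $\eta=\eta_n\to0$. For $s\in[0,1]$ set
\[
U^n(s)=\frac{u^n(\ell_ns)}{\ell_n},\qquad w^n(s)=U^n(s)-U^n(0),\qquad
F^n(s)=\frac{f^n(\ell_ns)-f^n(0)}{\ell_n}.
\]
Lemma~\ref{l:osc}, applied on subintervals, gives
\[
|w^n(s)-w^n(s')|\le C|s-s'|+C(\eta_n|s-s'|)^{1/3}.
\]
Along a subsequence, $w^n$ converges uniformly to a Lipschitz function $w$, and $U^n_j(0)\to\alpha_j\in[0,\infty]$. By Taylor's formula, $F^n$ converges uniformly to $F(s)=sb-Aw(s)$. Put $U_j=\alpha_j+w_j\ge0$. After the rescaling, the bound on the cost reads
\[
\int_0^1\sum_jU^n_j\Big(f^n_j(\ell_ns)^2+\big((F^n_j)'\big)^2\Big)\cd s\le\eta_n .
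\]
Therefore $F_j$ is locally constant on $[U_j>0]$, and $U_j\equiv0$ for $j\in I$. For $j\in P$ we have $U_j\equiv\infty$.

Let $s\in(0,1)$ be a point where $w$ is differentiable, and let $S=\{j\colon U_j(s)>0\}$, so that $P\subset S\subset P\cup Z$. At this point $F'_j=0$ for $j\in S$. For $j\notin S$ we have $w_j'=0$, because $U_j$ attains its minimum at $s$. So $\zeta=w'-w^0$ is supported in $S$, and \eqref{dir} gives
\[
F_j'=\delta_{ij}-(A\zeta)_j\qquad(j\in P\cup Z).
\]
Denote by $A_S$ the principal submatrix of $A$ with indices in $S$. If $i\notin S$, then $A_S\zeta_S=0$. Hence $\zeta=0$, $w_i'=0$ and $F_i'=1$. If $i\in S$, then $F_i'=0$ and $w_i'=\zeta_i=(A_S^{-1})_{ii}\ge\Lambda^{-1}$. Thus a.e.\ we have
\[
w_i'\ge0,\qquad F_i'\ge0,\qquad w_i'+F_i'\ge\Lambda^{-1}.
\]
By uniform convergence, \eqref{mono1} and \eqref{mono2} hold for large $n$, a contradiction.
\end{proof}

From now on we fix $\kappa=1/(16\Lambda)$, $\varepsilon=\kappa/4$, and a corresponding $\eta\le\kappa^3$. Let $\ell_0\le\eta$ and $\ell_k=2^{-k}\ell_0$. Given $0<r\le\ell_0/2$, we say that a path over $[0,\ell_0]$ is \emph{$r$-cheap} if $\mu(\ell_k)\le\eta\ell_k^2$ whenever $\ell_k\ge r$. Put
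\[
\sigma=\sum_{k\ge0}\mu(\ell_k)^{1/2}.
\]

\begin{lemma}\label{l:scales}
Consider an $r$-cheap path with $|x-x_0|+|u(0)-u_0|\le\eta$.
\begin{enumerate}
\item[(a)] If $v(0)\ge r$, then $v(\ell_0)\ge2\kappa\ell_0$ and $|g(0)|\le|g(\ell_0)|+C\sigma$.
\item[(b)] If $g(0)\ge r$ and $v(\ell_0)\ge\kappa\ell_0$, then $g(0)\le2|g(\ell_0)|+C\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define $n\ge1$ by $r\le\ell_n<2r$. Lemma~\ref{l:mono} applies on $[0,\ell_k]$ for every $k\le n$.

Suppose that $v(\ell_k)\ge\kappa\ell_k$ for some $1\le k\le n$. By \eqref{mono1} with $\ell=\ell_{k-1}$, we have $v\ge\kappa\ell_k/2$ on $[\ell_k,\ell_{k-1}]$. The Cauchy--Schwarz inequality then gives
\[
|g(\ell_{k-1})-g(\ell_k)|\le\big(2\mu(\ell_{k-1})/\kappa\big)^{1/2}\le3\kappa\ell_k .
\]
From \eqref{mono2} we get
\[
v(\ell_{k-1})\ge(16\kappa-2\varepsilon-3\kappa)\ell_k\ge2\kappa\ell_{k-1}.
\]
So the step can be repeated, and we conclude that
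\begin{equation}\label{on}
v(\ell_0)\ge2\kappa\ell_0,\qquad|g(\ell_k)-g(\ell_0)|\le C\sigma .
\end{equation}

(a) By \eqref{mono1}, $v\ge r-\varepsilon\ell_n\ge\ell_n/4$ on $[0,\ell_n]$. Hence $|g(0)-g(\ell_n)|\le2\mu(\ell_n)^{1/2}$, and \eqref{on} holds with $k=n$.

(b) Let $k\le n$ be the largest index with $v(\ell_k)\ge\kappa\ell_k$. The second inequality in \eqref{on} holds, trivially so if $k=0$. It thus suffices to check that $g(\ell_k)\ge g(0)/2$. If $k=n$, this follows from \eqref{mono1}, since $\varepsilon\ell_n\le r/2$. If $k<n$, then $v(\ell_{k+1})<\kappa\ell_{k+1}$. Using \eqref{mono1} on $[0,\ell_k]$ and \eqref{mono2} on $[0,\ell_{k+1}]$, we obtain
\[
g(\ell_k)\ge g(\ell_{k+1})-2\varepsilon\ell_{k+1}\ge g(0)+(16\kappa-\kappa-3\varepsilon)\ell_{k+1}\ge g(0).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{th:eep}}

We first prove the inequality near the equilibria.

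\begin{proposition}\label{p:local}
There are $\delta>0$ and $C$ such that
\[
|\En(u)-\En(\bar u)|+\|u-\bar u\|^2\le C\,\Di(u)
\]
for every equilibrium $\bar u$ and every $u\in H^1_+$ with $\|u-\bar u\|\le\delta$.
\end{proposition}

\begin{proof}
\emph{Step 1: residuals.} Put
\[
e_i^1=\min(u_i,f_i^-)\,f_i^-,\qquad e_i^2=(f_i^+)^2\,1_{[\bar u_i>0]},\qquad e_i^3=u_i\,1_{[\bar f_i>0]},
\]
where $f_i^\pm=\max(\pm f_i,0)$. Uniform convexity gives
\begin{equation}\label{upper}
E(x,u)-E(x,\bar u)\le\sum_i\Big(f_i(\bar u_i-u_i)-\frac\lambda2(\bar u_i-u_i)^2\Big)\le C\sum_i(e_i^1+e_i^2).
\end{equation}
Indeed, the $i$th summand never exceeds $f_i^2/(2\lambda)$. It is at most $u_if_i^-$ if $f_i\le0$, and it is nonpositive if $f_i>0$ and $\bar u_i=0$. In the opposite direction, since $\bar f\cdot\bar u=0$,
\[
E(x,u)-E(x,\bar u)\ge\frac\lambda2|u-\bar u|^2-\bar f\cdot u\ge\frac\lambda2|u-\bar u|^2-C\sum_ie_i^3 .
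\]
It therefore suffices to bound all the integrals $\int_\Omega e_i^k\cd x$ by $C\Di(u)$.

\emph{Step 2: localisation.} With each $(x_0,u_0)\in\Sigma$ we associate a radius $\rho\in(0,1]$, independent of $u$ and $\bar u$, and the set
\[
W=\{x\in\Omega\colon|x-x_0|+|\bar u(x)-u_0|<\rho,\ |u(x)-\bar u(x)|\le\rho\}.
\]
We take $\rho$ so small that the following holds on $W$.
\begin{itemize}
\item For $i\in P$, the densities $u_i$ and $\bar u_i$ are bounded away from zero.
\item For $i\in I$, the functions $|f_i|$ and $|\bar f_i|$ are bounded away from zero.
\item For $i\in Z$, take $X$ and $\eta$ as in Lemma~\ref{l:scales}. Choose $\ell_0\le\eta$ so that $[x,x+\ell_0X]\subset\Omega$ for all $x\in\Omega$ near $x_0$. We require that this inclusion holds for $x\in W$, that $2\rho\le\eta$ and $\rho<\kappa\ell_0$, and that $u_i\le\ell_0/2$ and $|f_i|\le\ell_0/2$ on $W$.
\end{itemize}
Finitely many of the sets $\{|x-x_0|+|u-u_0|<\rho\}$ cover $\Sigma$. Let $\theta$ be the smallest of their radii and let $G=[|u-\bar u|>\theta]$. Since the graph of $\bar u$ lies in $\Sigma$, the corresponding sets $W$ cover $\Omega\setminus G$. Take $\delta$ from Lemma~\ref{l:bad}. As $e_i^k\le C(1+|u|^2)$, that lemma gives
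\begin{equation}\label{G}
|G|+\int_Ge_i^k\cd x\le C\,\Di(u).
\end{equation}

It remains to integrate over one set $W$. If $i\in P$, then $\bar f_i=0$ on $W$, so $e_i^3=0$ and $e_i^1+e_i^2\le f_i^2\le Cq$. If $i\in I$, then $\bar u_i=0$ on $W$, so $e_i^2=0$ and $e_i^1+e_i^3\le Cu_i\le Cq$. From now on, let $i\in Z$.

\emph{Step 3: expensive paths.} Fix $k\in\{1,2,3\}$ and define on $W$, respectively,
\[
r=\min(u_i,f_i^-),\qquad r=f_i^+,\qquad r=u_i .
\]
In each case $e_i^k\le r\le\ell_0/2$. We disregard the points where $e_i^k=0$. Let $H$ be the set of the remaining $x\in W$ for which the path $t\mapsto u(x+tX)$ is not $r(x)$-cheap. We claim that
\begin{equation}\label{H}
\int_He_i^k\cd x\le\int_Hr\cd x\le C\,\Di(u).
\end{equation}
Consider a line parallel to $X$. By \eqref{cost}, each point $t$ of $H$ on this line is the left end of an interval $J_t$ which lies in $\Omega$ and satisfies
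\[
r(t)\le|J_t|\le\ell_0,\qquad |J_t|^2\le C\int_{J_t}q .
\]
Vitali's covering lemma provides a disjoint subfamily $\mathcal J$ such that each $J_t$ is contained in the fivefold dilation of some $J\in\mathcal J$ with $|J_t|\le2|J|$. The integral of $r$ over the part of $H$ on this line is then at most
\[
10\sum_{J\in\mathcal J}|J|^2\le C\sum_{J\in\mathcal J}\int_Jq .
\]
Integrating over all lines, we obtain \eqref{H}.

\emph{Step 4: cheap paths.} Let $x\in W\setminus H$ and $y=x+\ell_0X$. We show that
\begin{equation}\label{cheap}
e_i^k(x)\le C\big(q(y)+\sigma(x)^2+1_G(y)\big),
\end{equation}
where $\sigma(x)$ is computed for the path $t\mapsto u(x+tX)$. We use two observations. First, $f_i(y)^2\le Cq(y)$ whenever $u_i(y)\ge\kappa\ell_0$. Second, the path $t\mapsto\bar u(x+tX)$ has zero cost, so Lemma~\ref{l:scales} applies to it with any $r\le\ell_0/2$ and with $\sigma=0$.

If $k=1$, part (a) of Lemma~\ref{l:scales} applies to $u$. It gives $u_i(y)\ge2\kappa\ell_0$ and
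\[
e_i^1(x)\le f_i(x)^2\le C\big(q(y)+\sigma(x)^2\big).
\]

If $k=2$, then $\bar u_i(x)>0$, and part (a) applied to $\bar u$ gives $\bar u_i(y)\ge2\kappa\ell_0$. If $u_i(y)<\kappa\ell_0$, then $y\in G$, because $\theta<\kappa\ell_0$. Otherwise part (b) applies to $u$ and gives $e_i^2(x)\le C(q(y)+\sigma(x)^2)$.

If $k=3$, part (a) gives $u_i(y)\ge2\kappa\ell_0$. We also have $\bar f_i(x)>0$. If $\bar u_i(y)\ge\kappa\ell_0$ held, part (b) applied to $\bar u$ would give $\bar f_i(x)\le2|\bar f_i(y)|=0$. Hence $\bar u_i(y)<\kappa\ell_0$ and $y\in G$.

This proves \eqref{cheap}. By Minkowski's inequality and \eqref{cost},
\[
\|\sigma\|_{L^2(W)}\le C\sum_{n\ge0}\big(\ell_n\Di(u)\big)^{1/2}\le C\,\Di(u)^{1/2}.
\]
Integrating \eqref{cheap} and using \eqref{G} and \eqref{H} completes the proof.
\end{proof}

We can now finish the proof of Theorem~\ref{th:eep}. By Proposition~\ref{p:local}, two equilibria at a distance of at most $\delta$ coincide. By Lemma~\ref{l:comp}, the equilibria are Lipschitz and form a compact subset of $L^2$. Hence there are finitely many of them.

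If $u$ is within $\delta$ of an equilibrium, \eqref{main} is Proposition~\ref{p:local}. Otherwise $\Di(u)\ge c>0$ by Lemma~\ref{l:comp}. In that case we use \eqref{large} to bound the left-hand side of \eqref{main} by
\[
C(1+\|u\|^2)\le C(1+\Di(u))\le C\,\Di(u).
\]

Finally, let $u\in U$. If $u^*$ is a nearest equilibrium, \eqref{eep} follows from \eqref{main}. If not, \eqref{main} bounds $\Di(u)$ from below by a positive constant depending on $U$, and \eqref{eep} follows from $\En(u)\le C(1+\Di(u))$. \qed

\subsection{Generalisations and specialisations}\label{ss:gen}

Let us verify that (G) is generic. Replace $f$ by $f+a$ with $a\in\R^N$. Then $u^P$ depends only on $a_P$, and
\[
\phi_j^P=\psi_j^P(x;a_P)+a_j\qquad(j\notin P)
\]
with smooth functions $\psi_j^P$. Fix disjoint sets $P$ and $Z$, and fix $a_P$. By Sard's theorem, for almost every $a_Z$ the point $-a_Z$ is a regular value of $(\psi^P_j)_{j\in Z}$ on $\Omega$ and of its restriction to $\partial\Omega$. The set of exceptional vectors $a$ is $\sigma$-compact, so it is null by Fubini's theorem. There are finitely many pairs $(P,Z)$, and the claim follows.

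For the logistic fitness the functions in (G) are explicit:
\[
\phi_j^P=m_j-A_{jP}A_P^{-1}m_P .
\]
For $N=1$, condition (G) asks that $0$ be a regular value of $f(\cdot,0)$ on $\Omega$ and on $\partial\Omega$. If no $\phi_j^P$ vanishes anywhere, (G) is void and there are no free boundaries.

All three theorems remain true for the system
\[
\partial_tu_i=-\alpha_i\Div(u_i\nabla f_i)+\beta_iu_if_i
\]
with constants $\alpha_i,\beta_i>0$. The production changes only by a bounded factor, and in Section~\ref{ss:ex} one gives the Boltzmann entropy of $u_i$ the weight $1/\alpha_i$. Multiplying the fitnesses by suitable constants, we thus cover every two-species Lotka--Volterra fitness $f=m-Au$ with positive entries $a_{ij}$ and $\det A>0$, symmetric or not.

\section{Technicalities}\label{s:tech}

\subsection{Existence of solutions}\label{ss:ex}

\begin{proof}[Proof of Theorem~\ref{th:ex}]
For $0<\tau<1$, let $K=\mathrm e^{\tau\Delta}$ be the Neumann (or periodic) heat semigroup, and put $\varepsilon=\tau^{1/2}$. Consider the problem
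\[
\partial_tu_i=\varepsilon\Delta u_i-\Div(u_i\nabla F_i)+u_iF_i,\qquad F=Kf(\cdot,v),\qquad v=Ku,
\]
with Neumann conditions and the data $Ku_i^0+\tau$. The map $u\mapsto F$ is Lipschitz from $L^1$ to every $C^k(\overline\Omega)$. Moreover, $\partial_\nu F=0$, and the functions $F_i$ are bounded from above uniformly in $\tau$. So the masses grow at most exponentially, and the contraction principle gives a global positive classical solution.

The operator $K$ is self-adjoint and commutes with the Laplacian. Hence \eqref{E} implies
\[
\int_\Omega\nabla u:\nabla F\cd x=\int_\Omega\nabla v:\nabla f(\cdot,v)\cd x\le-\frac\lambda2\|\nabla v\|^2+C(1+\|v\|^2).
\]
Testing the equation with $F_i$ and with $\log u_i$, we get
\begin{gather}
\frac{\mathrm d}{\mathrm dt}\En(v)+\int_\Omega\sum_iu_i(F_i^2+|\nabla F_i|^2)\cd x\le C\varepsilon(1+\|v\|^2),\label{ap1}\\
\frac{\mathrm d}{\mathrm dt}\int_\Omega\sum_i(u_i\log u_i-u_i)\cd x+\varepsilon\int_\Omega\sum_i\frac{|\nabla u_i|^2}{u_i}\cd x+\frac\lambda2\|\nabla v\|^2\notag\\
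\le C(1+\|v\|^2)+\int_\Omega\sum_iu_iF_i\log u_i\cd x.\notag
\end{gather}
Here $u_iF_i\log u_i\le Cu_i\log^+u_i+|F_i|$. Fix $T$ and let $Q=\Omega\times(0,T)$. By Gronwall's lemma, the following bounds hold uniformly in $\tau$:
\begin{itemize}
\item $v$ and $F$ are bounded in $L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$;
\item $\sqrt{u_i}\,F_i$ and $\sqrt{u_i}\,\nabla F_i$ are bounded in $L^2(Q)$;
\item $\varepsilon^{1/2}\nabla u$ is bounded in $L^2(0,T;L^1)$.
\end{itemize}
In particular, $\varepsilon\nabla u\to0$ in $L^1(Q)$. The standard estimate $\|u-Ku\|_{L^1}\le C\tau^{1/2}\|\nabla u\|_{L^1}$ shows that $u-v\to0$ in $L^1(Q)$.

Thus the spatial translations of $u$ are uniformly small in $L^1$ as $\tau\to0$, while $\partial_tu$ is bounded in $L^2(0,T;(W^{1,\infty})^*)$. By the Aubin--Lions argument, $u$ and $v$ converge in $L^1(Q)$, along a subsequence, to a common limit $\hat u$. The functions $v$ are bounded in $L^p(Q)$ for some $p>2$, so they converge in $L^2(Q)$. It follows that $F\to\hat f:=f(\cdot,\hat u)$ weakly in $L^2(0,T;H^1)$.

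Since $\sqrt{u_i}\to\sqrt{\hat u_i}$ in $L^2(Q)$, the products $\sqrt{u_i}\,F_i$ and $\sqrt{u_i}\,\nabla F_i$ converge to $\sqrt{\hat u_i}\,\hat f_i$ and $\sqrt{\hat u_i}\,\nabla\hat f_i$. The convergence is weak in $L^1(Q)$, and hence weak in $L^2(Q)$. Multiplying once more by $\sqrt{u_i}$, we can pass to the limit in the equation, which gives \eqref{weak}. Finally, along a further subsequence, $\En(v(t))\to\En(\hat u(t))$ for $t=0$ and for a.e.\ $t$. So \eqref{edi} follows from \eqref{ap1} by lower semicontinuity. A diagonal argument in $T$ concludes the proof.
\end{proof}

\subsection{Long-time behaviour}

\begin{proof}[Proof of Theorem~\ref{th:conv}]
We discard a null set of times throughout.

(1) By \eqref{edi}, the entropy decreases to a limit $\En_\infty$, and $\Di(u)$ is integrable over $(0,\infty)$. Choose $t_n\to\infty$ with $\Di(u(t_n))\to0$. By Lemma~\ref{l:comp}, we may assume that $u(t_n)$ converges in $L^2$ to an equilibrium $\bar u$. Then $\En(\bar u)=\En_\infty$. Put
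\[
e(t)=\En(u(t))-\En_\infty,\qquad y(t)=\int_t^\infty\Di(u)\cd\tau\le e(t).
\]
There are finitely many equilibria, so any two distinct values of their entropies differ by at least some $\Delta>0$. Take $t$ so large that $e(t)\le\Delta/2$. Then no equilibrium has its entropy closer to $\En(u(t))$ than $\En_\infty$ is, and \eqref{main} gives
\[
e(t)\le C_0\Di(u(t))=-C_0y'(t).
\]
Hence $y\le-C_0y'$ and $y(t)\le C_u\mathrm e^{-2\gamma t}$. Here and below $C_u$ may change from line to line. For large $t$ we also have
\[
e(t+1)\le\int_t^{t+1}e\cd\tau\le C_0y(t),
\]
which proves the first estimate.

The masses of the species are bounded, because the entropy is. For a Lipschitz function $\varphi$ on $\overline\Omega$, equation \eqref{weak} and the Cauchy--Schwarz inequality give
\[
\Big|\int_\Omega\varphi\,\big(u_i(t_n)-u_i(t)\big)\cd x\Big|\le C_u\|\varphi\|_{W^{1,\infty}}\int_t^\infty\Di(u)^{1/2}\cd\tau .
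\]
The last integral is at most $\sum_{k\ge0}y(t+k)^{1/2}\le C_u\mathrm e^{-\gamma t}$. Let $n\to\infty$ and choose $\varphi=\bar f_i$, which is Lipschitz by Theorem~\ref{th:eep}. Uniform convexity then yields
\[
\frac\lambda2\|u(t)-\bar u\|^2\le e(t)+\int_\Omega\bar f\cdot(u(t)-\bar u)\cd x\le C_u\mathrm e^{-\gamma t}.
\]

(2) The set $U=\{u\in H^1_+\colon\En(u)\le\En(u^0)\}$ contains $u(t)$ for a.e.\ $t$. It is at a positive distance from the spurious equilibria, since they are finite in number and $\En$ is continuous. By \eqref{edi} and \eqref{eep},
\[
\En(u(t))+\frac1{C_U}\int_s^t\En(u)\cd\tau\le\En(u(s)).
\]
Thus $\mathrm e^{t/C_U}\En(u(t))$ is essentially nonincreasing and does not exceed $\En(u^0)$. We take $\gamma'=1/C_U$.

(3) Let $\bar u$ be spurious. By \eqref{ifd} and continuity, $\bar f_i>0$ on an open set for some $i$. Take a smooth nonnegative function $\psi\not\equiv0$ supported in that set, and let $u^0$ be obtained from $\bar u$ by adding $s\psi$ to the $i$th component. For small $s>0$,
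\[
\En(u^0)=\En(\bar u)-s\int_\Omega\psi\bar f_i\cd x+O(s^2)<\En(\bar u).
\]
The claim follows from \eqref{edi} and (1).
\end{proof}

\end{document}
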